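\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}
\newtheorem{proposition}[definition]{Proposition}
\newenvironment{proof}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\def\I{\mathbb I}
\def\K{\mathbb K}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\n{\mathfrak n}
\def\g{\mathfrak g}
\def\fsl{\mathfrak{sl}_2}
\def\tJ{\widetilde J}
\def\ts{\widetilde s}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{\bf The Tetrahedron algebra of a graph,\\
Kac-Moody algebras, and\\ multipoint $\fsl$ loop algebras}
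\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartwig and Terwilliger attached a Lie algebra $\cL(\Gamma)$ to each finite
graph $\Gamma$, over a field of characteristic $0$. They showed that
$\cL(K_4)$ is the three-point $\fsl$ loop algebra and is a direct sum of three
Onsager algebras. We show that for every $\Gamma$ the associated graded algebra
of $\cL(\Gamma)$ is the positive part of a Kac-Moody algebra. From this we
solve their problem on the embedding of subgraphs, and we find all the direct
sum decompositions that come from partitions of the edges. For every $n\geq 3$ we
give a finite $S_n$-symmetric presentation of $\fsl$ over the coordinate ring
of $M_{0,n}$, centrally extended by the exact $2$-forms. For $n\geq 5$ no
finite presentation exists without the center. We also show that the $m$-point
$\fsl$ loop algebra is the quotient of $\cL(K_{m+1})$ by $m-3$ linear relations.
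\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field of characteristic $0$. The Tetrahedron algebra
$\boxtimes$ was introduced by Hartwig and Terwilliger \cite{HT}. Its generators
correspond to the directed edges of the complete graph $K_4$. The main theorems
of \cite{HT} state that $\boxtimes$ is isomorphic to
$\fsl\otimes\K[T,T^{-1},(T-1)^{-1}]$, and that $\boxtimes$ is the direct sum of
three copies of the Onsager algebra, one for each pair of opposite edges.
Elduque \cite{Eld} simplified the proofs, gave a second presentation, and found
the ideals. Benkart and Terwilliger \cite{BT} presented the universal central
extension. The finite-dimensional irreducible modules were classified in
\cite{Har}, and recent work on bases includes \cite{Lee1}, \cite{Lee2}. In
another direction, Stokman \cite{Sto} attached a generalized Onsager algebra to
each symmetrizable Cartan matrix, and showed that its associated graded algebra
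is the positive part of the Kac-Moody algebra; see also \cite{Ber}.

\medskip\noindent
In \cite[Problem 13.5]{HT} the definition of $\boxtimes$ is extended to all
graphs, and it is asked whether the algebra of a subgraph always embeds in the
algebra of the graph. We know of no earlier solution. Stokman's theorem covers
the graphs with no adjacent edges. In this paper we solve the problem, and
extend the decomposition theorem of \cite{HT} to all graphs and the
presentation theorem to any number of points. Here are the algebras in question.

\begin{definition}\label{def:L}\rm
\cite[Problem 13.5]{HT}
Let $\Gamma$ be a finite simple graph with edge set $E$. The Lie algebra
$\cL(\Gamma)$ over $\K$ has generators $X_{ij}$, where $\{i,j\}\in E$, subject to
\begin{align}
X_{ij}+X_{ji}&=0,\tag{R1}\\
[X_{ij},X_{jk}]&=2X_{ij}+2X_{jk} &&(i,j,k \text{ distinct}),\tag{R2}\\
[X_{ij},[X_{ij},[X_{ij},X_{kl}]]]&=4[X_{ij},X_{kl}]
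 &&(i,j,k,l\text{ distinct}).\tag{R3}
\end{align}
We write $\boxtimes_n=\cL(K_n)$, so that $\boxtimes_4=\boxtimes$.
\end{definition}

\noindent
By (R1) and (R2), the equations (R2) and (R3) also hold when indices coincide.
So this definition agrees with the one in \cite{HT}.

\begin{definition}\label{def:hat}\rm
For $n\geq 3$ let $\widehat\boxtimes_n$ be the quotient of $\boxtimes_n$ by the
following relations. For distinct vertices $p,q,r$ put $A_i=X_{qp}-X_{ip}$ and
$B=X_{pq}-X_{rq}$. Then for all $i,j,k,l\notin\{p,q\}$,
\begin{equation}
\bigl[A_l,\bigl[\,[A_k,B],\,[B,[A_i,[A_j,B]]]\,\bigr]\bigr]=0.\tag{R4}
\end{equation}
\end{definition}

\noindent
This presentation is finite and invariant under $S_n$. Our results are as
follows.
\begin{itemize}
\item For every $\Gamma$, the associated graded algebra of $\cL(\Gamma)$ is the
positive part of a Kac-Moody algebra. The Cartan matrix is indexed by $E$, with
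entry $0$ for adjacent edges and $-2$ for disjoint edges.
\item For every subgraph $\Gamma_1$ of $\Gamma$, the map
$\cL(\Gamma_1)\to\cL(\Gamma)$ is injective.
\item The subalgebras generated by the parts of a partition of $E$ always have
a direct sum. This sum is $\cL(\Gamma)$ exactly when any two edges from
different parts are adjacent.
\item Let $R_n$ be the coordinate ring of the moduli space $M_{0,n}$ of $n$
distinct points on the projective line. Then $\widehat\boxtimes_n$ is the
central extension of $\fsl\otimes R_n$ by the exact $2$-forms. For $n=4$ the
center vanishes and (R4) is redundant. For $n\geq5$ the algebra
$\fsl\otimes R_n$ is not finitely presented.
\item For $m\geq 3$, each $m$-point $\fsl$ loop algebra is the quotient of
$\boxtimes_{m+1}$ by $m-3$ linear relations among the generators.
\end{itemize}

\noindent
For the first result we use a theorem of Garland and Lepowsky to reduce to
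graphs with three edges. The results of \cite{HT} on $K_4$ enter as one of the
base cases. Sections 5--7, which lead to the last two results, are independent
of Sections 2--4.

\section{A Kac-Moody algebra attached to $\Gamma$}

In this section we introduce a graded counterpart of $\cL(\Gamma)$. Fix an
orientation of each edge $a\in E$, and write $X_a$ for the corresponding
generator.

\begin{definition}\rm
Let $\n(\Gamma)$ be the Lie algebra with generators $x_a$ $(a\in E)$ and
relations
\begin{equation}\label{eq:serre}
[x_a,x_b]=0\quad(a,b\text{ adjacent}),\qquad
(\ad x_a)^3x_b=0\quad(a,b\text{ disjoint}).
\end{equation}
Let $\g(\Gamma)$ be the Kac-Moody algebra whose Cartan matrix has
$(a,b)$-entry $2$, $0$, $-2$ according as $a,b\in E$ are equal, adjacent,
disjoint. Denote its Chevalley generators by $e_a,f_a$, its simple coroots by
$h_a$, and its linearly independent simple roots by $\alpha_a$.
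\end{definition}

\noindent
We give $x_a$ multidegree $\alpha_a$ and degree $1$. The {\it support} of a
multidegree is the set of edges that occur in it. Since the Cartan matrix is
symmetric, the following two theorems apply. Both concern objects defined over
$\mathbb Q$, so they hold over $\K$.

\begin{lemma}\label{lem:GK}
{\rm \cite{GK}, \cite[Theorem 9.11]{Kac}}
The map $x_a\mapsto e_a$ is an isomorphism from $\n(\Gamma)$ onto the positive
part of $\g(\Gamma)$.
\end{lemma}

\begin{lemma}\label{lem:GL}
{\rm \cite{GL}}
The multidegrees occurring in $H_k(\n(\Gamma),\K)$ are the $\rho-w\rho$, where
$w$ runs over the Weyl group elements of length $k$, and $\rho(h_a)=1$ for all
$a$.
\end{lemma}

\noindent
If $w$ is a product of $k$ simple reflections, then $\rho-w\rho$ is a
combination of the corresponding simple roots. So its support has at most $k$
elements.

\medskip\noindent
Let $\cL(\Gamma)_m$ be the span of the brackets of at most $m$ generators, and
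let $\gr\cL(\Gamma)=\bigoplus_m\cL(\Gamma)_m/\cL(\Gamma)_{m-1}$. The classes of
the $X_a$ satisfy (\ref{eq:serre}). Hence there is a surjective graded
homomorphism
\[
\varphi:\n(\Gamma)\to\gr\cL(\Gamma),\qquad x_a\mapsto X_a .
\]

\begin{definition}\rm
We call $\Gamma$ {\it flat} if $\varphi$ is an isomorphism.
\end{definition}

\begin{lemma}\label{lem:sub}
Let $\Gamma_1$ be a subgraph of a flat graph $\Gamma$. Then $\Gamma_1$ is flat,
and $\gr\cL(\Gamma_1)\to\gr\cL(\Gamma)$ is injective.
\end{lemma}
\begin{proof}
The map $\n(\Gamma_1)\to\n(\Gamma)$ has a left inverse, which kills the other
generators. So $\n(\Gamma_1)\to\gr\cL(\Gamma)$ is injective. This map factors
through the surjection $\n(\Gamma_1)\to\gr\cL(\Gamma_1)$, and both claims
follow.
\end{proof}

\section{Graphs with three edges}

In this section we show that small graphs are flat. Isolated vertices play no
role and will be ignored. The next two lemmas follow
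\cite[Section 2]{Sto}.

\begin{lemma}\label{lem:lead}
Suppose there is a homomorphism $\psi:\cL(\Gamma)\to\g(\Gamma)$ such that each
$\psi(X_a)-e_a$ is a sum of terms of height at most $0$. Then $\Gamma$ is flat.
\end{lemma}
\begin{proof}
Let $y$ be a homogeneous Lie polynomial of degree $m$. The component of
$\psi(y(X))$ of height $m$ is $y(e)$, while $\psi(\cL(\Gamma)_{m-1})$ lies in
heights below $m$. So $y(X)\in\cL(\Gamma)_{m-1}$ forces $y(e)=0$. Now use
Lemma \ref{lem:GK}.
\end{proof}

\begin{lemma}\label{lem:match}
A graph whose edges are pairwise disjoint is flat.
\end{lemma}
\begin{proof}
Put $\psi(X_a)=e_a+f_a$. For $b\neq a$, each of $e_b,f_b$ generates a
$3$-dimensional irreducible module for the copy of $\fsl$ spanned by
$e_a,h_a,f_a$. On such a module $e_a+f_a$ has eigenvalues $0,\pm2$. Thus (R3)
holds, and Lemma \ref{lem:lead} applies.
\end{proof}

\begin{lemma}\label{lem:P3}
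The graph with edges $a=\{0,1\}$, $b=\{1,2\}$, $c=\{3,4\}$ is flat.
\end{lemma}
\begin{proof}
Choose $h$ in the Cartan subalgebra with $\alpha_a(h)=\alpha_b(h)=2$ and
$\alpha_c(h)=-2$. Put
\[
\psi(X_{01})=e_a+h,\qquad \psi(X_{12})=e_b-h,\qquad \psi(X_{34})=e_c+f_c.
\]
By Lemma \ref{lem:lead} it is enough to check the relations. Since
$[e_a,e_b]=0$ we have $[e_a+h,e_b-h]=2e_a+2e_b$, which is (R2).

The span of $e_c$, $[e_a,e_c]$, $[e_a,[e_a,e_c]]$ is invariant under
$\ad(e_a+h)$, which acts there by a triangular matrix with diagonal $-2,0,2$.
Also $[e_a+h,f_c]=2f_c$. Hence (R3) holds for the ordered pair $(a,c)$. The pair
$(b,c)$ is treated in the same way, with all eigenvalues negated.

Finally consider the copy of $\fsl$ spanned by $e_c,h_c,f_c$. Each of
$e_a,e_b,h_c$ lies in a $3$-dimensional irreducible module for it, and $h+h_c$
commutes with it. So $(\ad(e_c+f_c))^3-4\ad(e_c+f_c)$ kills $e_a,e_b,h$. This
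gives (R3) for $(c,a)$ and $(c,b)$.
\end{proof}

\begin{lemma}\label{lem:K4}
$K_4$ is flat.
\end{lemma}
\begin{proof}
Let $M$ be a graph with two disjoint edges, so that $\cL(M)$ is the Onsager
algebra. By \cite[Theorem 11.6, Corollary 12.2]{HT}, the three maps
$\cL(M)\to\boxtimes$ given by the pairs of opposite edges are injective, and
the sum of their images is direct. By (\ref{eq:serre}), $\n(K_4)$ is the direct
sum of three copies of $\n(M)$. Using Lemma \ref{lem:match} we get
\[
\dim\cL(K_4)_m\geq3\dim\cL(M)_m=3\dim\n(M)_{\leq m}=\dim\n(K_4)_{\leq m}
\]
for all $m$. So the surjection $\varphi$ is injective.
\end{proof}

\begin{proposition}\label{prop:three}
Every graph with at most three edges is flat.
\end{proposition}
\begin{proof}
Such a graph is a subgraph of $K_4$, or consists of three disjoint edges, or is
the graph of Lemma \ref{lem:P3}. Apply Lemmas \ref{lem:sub} and
\ref{lem:match}--\ref{lem:K4}.
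\end{proof}

\section{Comments on the enveloping algebra}

In this section we pass from three edges to any number. That the
Poincar\'e-Birkhoff-Witt property of a deformation is governed by $\Tor_3$ is a
known principle \cite{BG}, \cite{CS}. We prove the multigraded form that we
need.

\medskip\noindent
Let $V$ have basis $x_a$ $(a\in E)$ and let $F=\bigoplus_mF_m$ be its tensor
algebra. Let $S\subset F$ be the set of left-hand sides in (\ref{eq:serre}),
taking one for each adjacent pair. Each $s\in S$ is the top degree part of a
relator $\ts$ of $\cL(\Gamma)$ coming from (R2) or (R3). Note that $\ts$ has no
constant term and involves the same two edges as $s$. Let $J$ and $\tJ$ be the
ideals of $F$ generated by the $s$ and by the $\ts$. Then $U=F/J$ and $F/\tJ$
are the enveloping algebras of $\n(\Gamma)$ and $\cL(\Gamma)$.

Let $\tJ_m$ be the span of the products $u\ts v$, where $u,v$ are monomials and
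$\deg u+\deg s+\deg v\leq m$. By construction,
\begin{equation}\label{eq:top}
\text{the degree $m$ components of the elements of $\tJ_m$ form $J\cap F_m$.}
\end{equation}

\begin{lemma}\label{lem:crit}
$\Gamma$ is flat if and only if
\begin{equation}\label{eq:jac}
\tJ_m\cap F_{\leq m-1}=\tJ_{m-1}\qquad\text{for all } m\geq1.
\end{equation}
\end{lemma}
\begin{proof}
Condition (\ref{eq:jac}) is equivalent to $\tJ\cap F_{\leq m}=\tJ_m$ for all
$m$. Assume this. Let $y$ be a homogeneous Lie polynomial of degree $m$ whose
class lies in $\ker\varphi$. Then $y$ is the degree $m$ component of an element
of $\tJ\cap F_{\leq m}$. So $y\in J$ by (\ref{eq:top}), and $y=0$ in
$\n(\Gamma)$.

Conversely, let $\Gamma$ be flat. Lift a homogeneous basis of $\n(\Gamma)$ to a
basis of $\cL(\Gamma)$, lifting elements of degree $k$ into $\cL(\Gamma)_k$.
The ordered monomials in this basis are linearly independent in $F/\tJ$, so
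\[
\dim F_{\leq m}/(\tJ\cap F_{\leq m})\;\geq\;\dim U_{\leq m}
\;\geq\;\dim F_{\leq m}/\tJ_m .
\]
The second inequality comes from (\ref{eq:top}). Since
$\tJ_m\subseteq\tJ\cap F_{\leq m}$, these two spaces are equal.
\end{proof}

\noindent
Identify $U\otimes V$ with $FV/JV$. Let $N$ be the kernel of the map of left
$U$-modules $U\otimes\K S\to U\otimes V$ that sends $u\otimes s\mapsto us$.

\begin{lemma}\label{lem:syz}
The $U$-module $N$ is generated by multihomogeneous elements whose supports
have at most three edges.
\end{lemma}
\begin{proof}
Since $J=FS+JV$, the sequence
\[
0\to N\to U\otimes\K S\to U\otimes V\to U\to\K\to0
\]
is exact. It yields a multigraded exact sequence
\[
0\to\Tor^U_3(\K,\K)\to\K\otimes_UN\to\K S .
\]
Here $\Tor_3^U(\K,\K)=H_3(\n(\Gamma),\K)$. By Lemma \ref{lem:GL}, every
multidegree in $\K\otimes_UN$ has at most three edges in its support. Lifts of
a multihomogeneous basis of $\K\otimes_UN$ generate $N$.
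\end{proof}

\begin{lemma}\label{lem:lift}
Let $\sum_sc_s\otimes s$ be one of the generators in Lemma \ref{lem:syz}, of
degree $k$, with its coefficients represented by multihomogeneous $c_s\in F$.
Then
\[
\textstyle\sum_sc_s\ts\in\tJ_{k-1}V+\tJ_{k-1}.
\]
\end{lemma}
\begin{proof}
Let $\Gamma'$ be the subgraph formed by the support, and use primes for the
objects attached to $\Gamma'$. The element $\sum c_ss$ lies in $JV$, and hence
in $J'V'$ because of its multidegree. Write it as $\sum_aj_ax_a$ with
$j_a\in J'\cap F'_{k-1}$. By (\ref{eq:top}), $j_a$ is the degree $k-1$
component of some $\widetilde\jmath_a\in\tJ'_{k-1}$. Then
\[
\textstyle\sum_sc_s\ts-\sum_a\widetilde\jmath_ax_a\in\tJ'_k\cap F'_{\leq k-1}.
\]
This space is $\tJ'_{k-1}$ by Proposition \ref{prop:three} and Lemma
\ref{lem:crit}.
\end{proof}

\begin{proposition}\label{prop:jac}
Condition {\rm (\ref{eq:jac})} holds for every graph.
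\end{proposition}
\begin{proof}
We use induction on $m$, noting that $\tJ_0=\tJ_1=0$. Let
$y\in\tJ_m\cap F_{\leq m-1}$ and put $W=\tJ_{m-1}V+\tJ_{m-1}$. By the
definition of $\tJ_m$,
\[
\textstyle y\equiv\sum_su_s\ts\pmod W,\qquad u_s\in F_{m-\deg s}.
\]
Taking components of degree $m$ gives $\sum u_ss\in JV$. So $\sum u_s\otimes s$
represents an element of $N$. Therefore
\[
\textstyle u_s=\sum_zb_zc_{z,s}+j_s .
\]
Here $z=\sum_s c_{z,s}\otimes s$ runs over the generators in Lemma
\ref{lem:syz}, $b_z\in F_{m-\deg z}$, and $j_s\in J\cap F_{m-\deg s}$.

By Lemma \ref{lem:lift}, $b_z\sum_sc_{z,s}\ts\in W$. Next choose
$\widetilde\jmath_s\in\tJ_{m-\deg s}$ with component $j_s$ in degree
$m-\deg s$. Since $\ts$ has no constant term,
$\widetilde\jmath_s\ts\in\tJ_{m-1}V$. Also
$(j_s-\widetilde\jmath_s)\ts\in\tJ_{m-1}$. Thus $j_s\ts\in W$, and so $y\in W$.

Write $y=\sum_ay_ax_a+y'$ with $y_a,y'\in\tJ_{m-1}$. As $y$ has no component of
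degree $m$, each $y_a$ lies in $\tJ_{m-1}\cap F_{\leq m-2}$. By induction
$y_a\in\tJ_{m-2}$, so $y\in\tJ_{m-1}$.
\end{proof}

\section{The $\fsl$ current algebra of $M_{0,n}$}

We now turn to complete graphs. For $n\geq3$ label the vertices of $K_n$ by
$\infty$ and the elements of $\I=\{0,1,\ldots,n-2\}$. Put $t_0=0$, $t_1=1$, and
let $t_2,\ldots,t_{n-2}$ be indeterminates. Define
\[
P=\K[t_2,\ldots,t_{n-2}],\qquad
R_n=P\bigl[(t_i-t_j)^{-1}\;\big|\;i,j\in\I,\ i\neq j\bigr].
\]
We write $\Omega^k$ for the $k$-forms of $R_n$ over $\K$, and $e,h,f$ for the
usual basis of $2\times2$ matrices for $\fsl$.

\begin{definition}\rm
Let $\widehat L_n$ be the space $(\fsl\otimes R_n)\oplus d\Omega^1$, with
$d\Omega^1\subseteq\Omega^2$ central and
\[
[x\otimes b,y\otimes c]=[x,y]\otimes bc+\tr(xy)\,db\wedge dc .
\]
\end{definition}

\noindent
This is a Lie algebra, being a quotient of the central extension by
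$\Omega^1/dR_n$ studied in \cite{Kas}. For matrices $x,y$ over $R_n$, the
central term of $[x,y]$ is $\tr(dx\wedge dy)$.

\medskip\noindent
Consider the lines spanned by $(1,0)^t$ and by the $(t_i,1)^t$, and attach them
to the vertices $\infty$ and $i$. Let $M_{ij}$ be the matrix that acts as $-1$
on line $i$ and as $1$ on line $j$; compare the use of opposite flags in
\cite{Har}. Explicitly, for distinct $i,j\in\I$,
\[
M_{i\infty}=-M_{\infty i}=\begin{pmatrix}1&-2t_i\\0&-1\end{pmatrix},\qquad
M_{ij}=\frac1{t_j-t_i}\begin{pmatrix}t_i+t_j&-2t_it_j\\2&-t_i-t_j\end{pmatrix}.
\]
Put $\gamma_{i\infty}=\gamma_{\infty i}=0$ and
\[
\gamma_{ij}=-\frac{2\,dt_i\wedge dt_j}{(t_i-t_j)^2}
=2\,d\bigl((t_i-t_j)^{-1}\bigr)\wedge dt_j\in d\Omega^1 .
\]

\begin{proposition}\label{prop:sigma}
There is a homomorphism $\sigma:\widehat\boxtimes_n\to\widehat L_n$ that sends
$X_{ij}\mapsto M_{ij}+\gamma_{ij}$ for all distinct vertices $i,j$.
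\end{proposition}
\begin{proof}
Relation (R1) is clear. For (R2), note that $(M_{ij}-1)(M_{jk}-1)=0$ and
$(M_{jk}+1)(M_{ij}+1)=0$. Subtracting gives the matrix part of (R2). The
central part is
\begin{equation}\label{eq:central}
\tr(dM_{ij}\wedge dM_{jk})=2\gamma_{ij}+2\gamma_{jk}.
\end{equation}
Write $M(a,b)$ for $M_{ij}$ with $t_i,t_j$ replaced by independent variables
$a,b$. Then
\[
\kappa:=\tr\bigl(M(a,b)M(a',b')\bigr)=-2+\frac{4(b-a')(b'-a)}{(b-a)(b'-a')}.
\]
At $a'=b$ the mixed partial derivatives are $\kappa_{aa'}=-4(b-a)^{-2}$,
$\kappa_{bb'}=-4(b'-b)^{-2}$ and $\kappa_{ab'}=0$, while $\kappa_{ba'}$
multiplies $db\wedge db=0$. This proves (\ref{eq:central}) for $i,j,k\in\I$.
If $j=\infty$, both sides vanish because $\tr(e^2)=0$. If $i=\infty$, the left
side is $2dt_j\wedge d\bigl(2/(t_k-t_j)\bigr)=2\gamma_{jk}$. The case
$k=\infty$ follows by symmetry.

For (R3), let $x=M_{ij}$ and $y=M_{kl}$. Since $x^2=1$, the matrix part of
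$[x,[x,y]]-4y$ is $bx$ with $b=-2\tr(xy)$. The bracket of $x$ with $bx$ is
\[
b\tr(dx\wedge dx)-db\wedge\tr(x\,dx),
\]
and this is $0$ because $\tr(x^2)$ is constant.

For (R4), relation (R2) gives $[X_{qp},A_i]=2A_i$ and $[X_{qp},B]=-2B$. So
$[A_k,B]$ and $[B,[A_i,[A_j,B]]]$ commute with $X_{qp}$. The centralizer of a
nonzero element of $\fsl\otimes R_n$ is abelian. Hence the bracket of these two
elements maps into the center $d\Omega^1$.
\end{proof}

\begin{note}\label{note:four}\rm
By \cite[Theorem 11.5]{HT} the centralizer of a nonzero element of $\boxtimes$
is abelian. So the same argument shows that (R4) holds in $\boxtimes_4$.
\end{note}

\noindent
The next lemma is a classical fact about hyperplane complements \cite{Bri}. We
include the short proof.

\begin{lemma}\label{lem:closed}
Each closed form in $\Omega^1$ is the sum of an exact form and a $\K$-linear
combination of the forms $u^{-1}du$, where $u=t_j-t_i$.
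\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=3$ being trivial. Let $t=t_{n-2}$. By
partial fractions, the coefficient of $dt$ has the form
$g=\partial_tg_0+\sum_{i<n-2}c_i(t-t_i)^{-1}$ with $g_0\in R_n$ and
$c_i\in R_{n-1}$. Since the form is closed, for $2\leq k<n-2$ the function
$\partial g/\partial t_k$ is a $t$-derivative. So its residues
$\partial c_i/\partial t_k$ vanish, and $c_i\in\K$. Subtracting
$dg_0+\sum c_i(t-t_i)^{-1}d(t-t_i)$ leaves a closed form with no $dt$ term. Its
coefficients do not depend on $t$, and induction applies.
\end{proof}

\section{Some $\fsl$-triples}

In this section and the next, $G$ denotes any quotient of $\boxtimes_n$ in which
(R4) holds for $(p,q,r)=(\infty,0,1)$. Define elements of $G$ by
\[
h=X_{0\infty},\qquad a_i=(h-X_{i\infty})/2\quad(i\in\I),\qquad
e=a_1,\qquad f=(X_{01}-h)/2 .
\]
Thus $a_0=0$, and in (R4) we have $A_i=2a_i$ and $B=2f$. By (R2),
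\[
[h,a_i]=2a_i,\qquad[a_i,a_j]=0 .
\]
By (R3) each generator is a sum of eigenvectors for $\ad h$ with eigenvalues
$0,\pm2$. So $G=\bigoplus_kG_{2k}$, where $G_{2k}$ is the eigenspace for $2k$.

\begin{lemma}\label{lem:triples}
For distinct $i,j\in\I$ and $u=a_j-a_i$, there is $f_u\in G$ such that
$(u,h,f_u)$ satisfies the relations of an $\fsl$-triple and acts locally
finitely on $G$. For $(i,j)=(0,1)$ this triple is $(e,h,f)$. The elements
$h,a_i,f_u$ together generate $G$.
\end{lemma}
\begin{proof}
The generators $X,Y,Z$ on the edges of a triangle span a subalgebra. The module
that any generator of $G$ generates under this subalgebra is filtered by
degree. By (R3) the associated graded module is a quotient of
$\K[X,Y,Z]/(X^3,Y^3,Z^3)$, so it has finite dimension. Hence every triangle
acts locally finitely on $G$.

By (R2) the elements $u$, $X_{i\infty}$, $(X_{ij}-X_{i\infty})/2$ form an
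$\fsl$-triple, spanning the subalgebra of the triangle $\{\infty,i,j\}$. In
particular each $\ad a_i$ is locally nilpotent. The automorphism
$\exp(-\ad a_i)$ fixes $u$ and sends $X_{i\infty}$ to $h$. Let $f_u$ be the
image of $(X_{ij}-X_{i\infty})/2$ under it. The last assertion follows from
$X_{i\infty}=h-2a_i$ and $X_{ij}=X_{i\infty}+2\exp(\ad a_i)f_u$.
\end{proof}

\noindent
For each of these triples put
$\omega_u=\exp(\ad u)\exp(-\ad f_u)\exp(\ad u)$, and put $\omega=\omega_e$. We
use the following standard facts about locally finite $\fsl$-modules with even
weights.
\begin{itemize}
\item[(a)] $(\ad u)^2:G_{-2}\to G_2$ is bijective.
\item[(b)] An element of $G_0$ that commutes with $u$ or with $f_u$ commutes
with both.
\item[(c)] $\omega_u$ is an involution that fixes the invariants of the triple
and negates the weight $0$ vectors of the $3$-dimensional irreducible
submodules. If $b\in G_2$ and $[u,b]=0$, then
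$\omega_u(b)=\frac12(\ad f_u)^2b$ and $(\ad u)^2\omega_u(b)=2b$.
\end{itemize}

\begin{lemma}\label{lem:center}
An element of $G_0$ that commutes with every $a_i$ is central in $G$.
\end{lemma}
\begin{proof}
By (b) it commutes with all the generators listed in Lemma \ref{lem:triples}.
\end{proof}

\section{A spanning set for $G$}

In this section we recover a commutative algebra from $G$, using the product
introduced by Tits \cite{Tits}. Finite presentations of the resulting Lie
algebras are related to those of Jordan algebras in \cite{Zh}. In our situation
we do not know in advance that $G_4=0$, and this must be proved along the way.

\medskip\noindent
Let $b\in G_2$ satisfy $[e,b]=0$. Then there is an $\fsl$-module map
$\fsl\to G$, written $x\mapsto x\otimes b$, that sends $e\mapsto b$. It sends
$h$ and $f$ to
\[
H_b=[b,f],\qquad F_b=-\tfrac12[H_b,f]=-\omega(b).
\]
Put $L_b=\frac12\ad H_b$, and for $c\in G_2$ put $bc=L_bc$. Then $be=b$ and
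$ec=c$. If $b,c,e$ commute with each other, the Jacobi identity gives $bc=cb$
and $[e,bc]=0$.

\begin{definition}\rm
A subspace $\cA\subseteq G_2$ is {\it admissible} if it contains every $a_i$,
satisfies $[\cA,\cA]=0$, and is an associative algebra under the product $bc$.
It is then commutative with identity $e$. For $b,c\in\cA$ put
$D(b,c)=[H_b,H_c]$.
\end{definition}

\begin{lemma}\label{lem:bracket}
Let $\cA$ be admissible. Then each $D(b,c)$ is central in $G$, and for
$x,y\in\fsl$ and $b,c,c'\in\cA$,
\begin{gather}
[x\otimes b,y\otimes c]=[x,y]\otimes bc+\tfrac12\tr(xy)D(b,c),\label{eq:br}\\
D(bc,c')+D(cc',b)+D(c'b,c)=0.\label{eq:cyc}
\end{gather}
\end{lemma}
\begin{proof}
The element $D(b,c)$ acts on $\cA$ as $4[L_b,L_c]=0$, so it is central by Lemma
\ref{lem:center}. Expanding $[b,F_c]=-\frac12[b,[H_c,f]]$ gives
$[b,F_c]=H_{bc}+\frac12D(b,c)$, which is (\ref{eq:br}) for $(x,y)=(e,f)$. Both
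sides of (\ref{eq:br}) are module maps $\fsl\otimes\fsl\to G$, and $e\otimes f$
generates $\fsl\otimes\fsl$. So (\ref{eq:br}) holds in general. The Jacobi
identity for $e\otimes b$, $f\otimes c$, $h\otimes c'$ now gives
(\ref{eq:cyc}).
\end{proof}

\begin{lemma}\label{lem:poly}
There is an admissible subspace generated as an algebra by the $a_i$.
\end{lemma}
\begin{proof}
Let $V_1$ be the span of the $a_i$ and $V_2$ the span of the products $a_ia_j$.
Note that $V_1\subseteq V_2$. By (R4) and Lemma \ref{lem:center}, $[H_v,H_b]$
is central for $v\in V_1$ and $b\in V_2$. So $L_v$ and $L_b$ commute. In
particular $G_2$ is a $P$-module on which $t_i$ acts as $L_{a_i}$. Define
$\pi:P\to G_2$ by $\pi(g)=g\cdot e$, and put $\cA=\pi(P)$. If $\deg g\leq2$
then $\pi(g)\in V_2$, so $L_{\pi(g)}$ commutes with $P$. Therefore
\begin{equation}\label{eq:low}
L_{\pi(g)}\pi(g')=\pi(gg')\qquad(g,g'\in P,\ \deg g\leq2).
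\end{equation}

We first show that $[\cA,\cA]=0$. Let $Q$ be the kernel of the linear map
$P\otimes P\to G$ given by $g\otimes g'\mapsto[\pi(g),\pi(g')]$. Put
$s_i=t_i\otimes1+1\otimes t_i$ and $r_i=t_i\otimes1-1\otimes t_i$, so that
$P\otimes P$ is the polynomial ring in the $s_i,r_i$ $(2\leq i\leq n-2)$. The
space $Q$ contains $1$ and each $r_i$. Since $L_{\pi(g)}$ is a derivation,
(\ref{eq:low}) shows that $Q$ is closed under multiplication by
$g\otimes1+1\otimes g$ whenever $\deg g\leq2$. So $Q$ is closed under
multiplication by $s_i$ and by
\[
r_ir_j=2(t_it_j\otimes1+1\otimes t_it_j)-s_is_j .
\]
Hence $Q=P\otimes P$.

Now let $c=\pi(g)$ with $g\in P$ arbitrary, and let $v,v'\in V_1$. By the
commutativity of the product and (\ref{eq:low}),
\[
[L_v,L_c]v'=L_vL_{v'}c-L_{vv'}c=0 .
\]
So $[H_v,H_c]$ is central by Lemma \ref{lem:center}, and $L_c$ commutes with
$P$. Consequently $\pi(g)\pi(g')=\pi(gg')$ for all $g,g'\in P$.
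\end{proof}

\noindent
Next we show that inverses can be adjoined without any further relation.

\begin{lemma}\label{lem:local}
Let $\cA$ be admissible and let $u=a_j-a_i$ with $i\neq j$. Then $\cA$ is
contained in an admissible subspace $\cA'$ in which $u$ is invertible, such that
$\cA'=\cA[u^{-1}]$ and $f_u=F_{u^{-1}}$.
\end{lemma}
\begin{proof}
The automorphism $\theta=\omega_u\omega$ fixes $h$, so it preserves $G_2$. For
$c\in\cA$, (\ref{eq:br}) gives $(\ad u)^2\omega(c)=2u^2c$, and (c) gives
$(\ad u)^2\omega_u(u^2c)=2u^2c$. By (a),
\begin{equation}\label{eq:theta}
\omega_u(u^2c)=\omega(c),\qquad\text{that is,}\qquad\theta(c)=u^2c .
\end{equation}
Let $\cA'$ be the increasing union of the spaces $\theta^{-k}\cA$ $(k\geq0)$.
Then $[\cA',\cA']=0$. The map $c/u^{2k}\mapsto\theta^{-k}(c)$ is a linear
bijection from the localization $\cA[u^{-1}]$ to $\cA'$. Use it to transfer the
product of $\cA[u^{-1}]$ to a product $*$ on $\cA'$. Then $\theta$ acts on
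$\cA'$ as $*$-multiplication by $u^2$. We must show that $bc=b*c$ on $\cA'$.

\smallskip\noindent
{\it Claim. Let $b\in\cA'$. If $bc=b*c$ for all $c\in\cA$, then $bc=b*c$ for
all $c\in\cA'$.}

\smallskip\noindent
The element $[u,H_b]=-2b*u$ lies in $\cA'$, so $(\ad u)^2H_b=0$. Hence
$H_b=z+y$, where $z\in G_0$ is invariant under $(u,h,f_u)$ and $y\in G_0$ lies
in a sum of $3$-dimensional irreducible modules for this triple. As
$\omega(H_b)=-H_b$, fact (c) gives $\theta(H_b)=H_b-2z$. For $c\in\cA$, apply
$\theta$ to $[H_b,c]=2b*c$ to get
\[
[H_b-2z,u^2c]=2b*(u^2c)=[H_b,u^2c].
\]
So $[z,u^2c]=0$. Applying $\omega_u$ and using (\ref{eq:theta}) gives
$[z,\omega(c)]=0$ for all $c\in\cA$. Taking $c=e$ shows that $z$ commutes with
$f$. By (b) and (c), $\omega$ fixes $z$. Thus $z$ commutes with $\cA$, and is
central by Lemma \ref{lem:center}. It follows that $L_b$ commutes with
$\theta$. For $c\in\cA'$ choose $k$ with $\theta^k(c)\in\cA$. Then
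$\theta^k(bc)=b*\theta^k(c)=\theta^k(b*c)$, and the claim is proved.

\smallskip
The claim applies to every $b\in\cA$. Both products are commutative, so the
hypothesis of the claim then holds for every $b\in\cA'$. Applying the claim
again shows that the two products agree, so $\cA'$ is admissible. Finally
$\theta(u^{-1})=u$ gives $\omega(u^{-1})=\omega_u(u)=-f_u$.
\end{proof}

\begin{proposition}\label{prop:span}
There are an admissible subspace $\cA$ and a surjective algebra homomorphism
$\lambda:R_n\to\cA$ with $\lambda(t_i)=a_i$, such that the following hold.
\begin{enumerate}
\item $G$ is spanned by the elements $x\otimes b$ and $D(b,c)$, where
$x\in\fsl$ and $b,c\in\cA$.
\item There is a linear map $\delta:\Omega^1\to G$ with
$\delta(b\,dc)=D(\lambda b,\lambda c)$. It vanishes on all closed forms.
\item $D(u^{-1},u)=0$ for $u=a_j-a_i$, $i\neq j$.
\end{enumerate}
\end{proposition}
\begin{proof}
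Start with Lemma \ref{lem:poly} and apply Lemma \ref{lem:local} once for each
pair $i,j$. This gives $\cA$ and $\lambda$.

(i) The span is a subalgebra by Lemma \ref{lem:bracket}. It contains the
generators $h,a_i,f_u$.

(iii) By (\ref{eq:br}), $h=[u,f_u]=[u,F_{u^{-1}}]=h+\frac12D(u,u^{-1})$.

(ii) The space $\Omega^1$ is the quotient of $R_n\otimes R_n$ by the span of
the elements $b\otimes cc'-bc\otimes c'-bc'\otimes c$. So $\delta$ exists by
(\ref{eq:cyc}) and the skew-symmetry of $D$. It kills the exact forms since
$D(e,c)=[h,H_c]=0$. Now use (iii) and Lemma \ref{lem:closed}.
\end{proof}

\section{The main results}

We begin with the results for an arbitrary graph $\Gamma$.

\begin{theorem}\label{thm:pbw}
The map $\varphi:\n(\Gamma)\to\gr\cL(\Gamma)$ is an isomorphism. Consequently,
if a set of homogeneous Lie polynomials in the $x_a$ is a basis for
$\n(\Gamma)$, then the same polynomials in the $X_a$ form a basis for
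$\cL(\Gamma)$.
\end{theorem}
\begin{proof}
Combine Proposition \ref{prop:jac} and Lemma \ref{lem:crit}.
\end{proof}

\noindent
The following theorem solves \cite[Problem 13.5]{HT}.

\begin{theorem}\label{thm:inj}
For every subgraph $\Gamma_1$ of $\Gamma$, the homomorphism
$\cL(\Gamma_1)\to\cL(\Gamma)$ is injective.
\end{theorem}
\begin{proof}
The associated graded map is injective by Theorem \ref{thm:pbw} and Lemma
\ref{lem:sub}.
\end{proof}

\noindent
For $E_1\subseteq E$ we may now regard the algebra of the corresponding
subgraph as a subalgebra $\cL(E_1)$ of $\cL(\Gamma)$. Identify $\gr\cL(\Gamma)$
with $\n(\Gamma)$. By Lemma \ref{lem:sub}, the leading terms of the elements of
$\cL(E_1)$ span $\n(E_1)$, the sum of the multihomogeneous components of
$\n(\Gamma)$ with support in $E_1$.

\begin{theorem}\label{thm:dec}
The following {\rm (i), (ii)} hold.
\begin{enumerate}
\item $\cL(E_1)\cap\cL(E_2)=\cL(E_1\cap E_2)$ for all $E_1,E_2\subseteq E$.
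\item Let $E_1,\ldots,E_r$ be a partition of $E$. Then the sum
$\cL(E_1)+\cdots+\cL(E_r)$ is direct. It equals $\cL(\Gamma)$ if and only if
any two edges in different parts are adjacent.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The leading term of an element of the left side lies in
$\n(E_1)\cap\n(E_2)=\n(E_1\cap E_2)$. Subtract an element of $\cL(E_1\cap E_2)$
with the same leading term, and use induction on the degree.

(ii) The spaces $\n(E_i)$ are independent, so leading terms from different
summands cannot cancel. Thus the sum is direct, and its leading terms span
$\bigoplus_i\n(E_i)$. The sum is $\cL(\Gamma)$ exactly when this space is
$\n(\Gamma)$. If edges in different parts are adjacent, this holds by
(\ref{eq:serre}). If $a,b$ are disjoint edges in different parts, then
$[x_a,x_b]$ is nonzero and lies outside $\bigoplus_i\n(E_i)$.
\end{proof}

\noindent
We now give the two presentation theorems.

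\begin{theorem}\label{thm:M0n}
For every $n\geq3$ the map $\sigma:\widehat\boxtimes_n\to\widehat L_n$ of
Proposition \ref{prop:sigma} is an isomorphism.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:span} to $G=\widehat\boxtimes_n$. The map $\sigma$
sends $h,f,a_i$ to $h\otimes1$, $f\otimes1$, $e\otimes t_i$. So it maps $\cA$
into the weight $2$ space $e\otimes R_n$. Since
$\frac12[[e\otimes b,f\otimes1],e\otimes c]=e\otimes bc$, it induces an algebra
homomorphism $\cA\to R_n$ that sends $a_i\mapsto t_i$. Therefore
\[
\sigma(x\otimes\lambda b)=x\otimes b,\qquad
\sigma(\delta(b\,dc))=[h\otimes b,h\otimes c]=2\,db\wedge dc .
\]
Thus $\sigma$ is surjective. Every element of $G$ has the form
\[
e\otimes\lambda b_1+h\otimes\lambda b_2+f\otimes\lambda b_3+\delta(\eta),
\qquad b_1,b_2,b_3\in R_n,\quad\eta\in\Omega^1 .
\]
If its image is $0$, then $b_1=b_2=b_3=0$ and $d\eta=0$. In that case
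$\delta(\eta)=0$ by Proposition \ref{prop:span}(ii).
\end{proof}

\begin{theorem}\label{thm:multi}
Let $m\geq3$, and let $\xi_0=0,\ \xi_1=1,\ \xi_2,\ldots,\xi_{m-2}$ be distinct
elements of $\K$. Put
\[
R=\K[T,(T-\xi_0)^{-1},\ldots,(T-\xi_{m-2})^{-1}].
\]
Then the $m$-point loop algebra $\fsl\otimes R$ is isomorphic to the quotient
of $\boxtimes_{m+1}$ by the relations
\begin{equation}\label{eq:linear}
X_{i\infty}=(1-\xi_i)X_{0\infty}+\xi_iX_{1\infty}\qquad(2\leq i\leq m-2).
\end{equation}
The isomorphism sends $X_{ij}$ to $M_{ij}$, evaluated at $t_k=\xi_k$
$(k\leq m-2)$ and $t_{m-1}=T$.
\end{theorem}
\begin{proof}
Let $G$ be the quotient. The evaluated matrices satisfy (R1)--(R3) and
(\ref{eq:linear}), so they define a homomorphism
$\sigma':G\to\fsl\otimes R$. Relation (\ref{eq:linear}) says that
$a_i=\xi_ie$. So every $a_i$ lies in the span of $a_1$ and $a_{m-1}$. Relation
(R4) for $(\infty,0,1)$ is multilinear in the $A_i$, so it need only be checked
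on the four vertices $\infty,0,1,m-1$. There it holds by Note \ref{note:four}.

Thus Proposition \ref{prop:span} applies, and $\lambda$ factors through a
surjection $\lambda':R\to\cA$. As in the proof of that proposition,
$b\,dc\mapsto D(\lambda'b,\lambda'c)$ is a linear map on the $1$-forms of $R$.
It kills the exact forms and the forms $(T-\xi_i)^{-1}dT$. These span all the
$1$-forms, so $D=0$. Hence $x\otimes b\mapsto x\otimes\lambda'b$ is a
surjective homomorphism $\fsl\otimes R\to G$. As in the proof of Theorem
\ref{thm:M0n}, $\sigma'$ is a left inverse of it. So both maps are
isomorphisms.
\end{proof}

\begin{note}\rm
Theorem \ref{thm:M0n} for $n=4$, together with Note \ref{note:four}, is the
presentation in \cite{HT}; so is Theorem \ref{thm:multi} for $m=3$. Theorem
\ref{thm:dec}(ii) for the three pairs of opposite edges in $K_4$ is the
decomposition in \cite{HT}. Any $m\geq 3$ distinct $\K$-points of the projective
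line can be moved to the position in Theorem \ref{thm:multi}.
\end{note}

\section{Conclusion}

In this section we identify some subalgebras. We then show that for $n\geq5$
neither the center in Theorem \ref{thm:M0n} nor the relations (R4) can be
omitted.

\begin{corollary}
In any $\cL(\Gamma)$, each triangle spans a copy of $\fsl$, each pair of
disjoint edges generates a copy of the Onsager algebra, and each $K_4$
generates a copy of the three-point $\fsl$ loop algebra.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:inj} and the descriptions of these algebras in
\cite{HT}.
\end{proof}

\begin{corollary}
For $n\geq5$ the Lie algebra $\fsl\otimes R_n$ is not finitely presented.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:M0n} it is the quotient of the finitely generated algebra
$\widehat L_n$ by the central ideal $d\Omega^1$. If it were finitely presented,
this ideal would be finitely generated, and hence of finite dimension. But it
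contains $t_2^k\,dt_2\wedge dt_3$ for all $k\geq0$.
\end{proof}

\begin{corollary}
Assume that $\Gamma$ has no isolated vertices and is neither a star nor a
subgraph of $K_4$. Then $\cL(\Gamma)$ contains a free Lie algebra of rank $2$.
In particular, for $n\geq5$ the algebra $\boxtimes_n$ is not isomorphic to
$\widehat L_n$, and does not embed in $\mathfrak k\otimes R$ for any
finite-dimensional Lie algebra $\mathfrak k$ and commutative algebra $R$.
\end{corollary}
\begin{proof}
The graph has two disjoint edges and a third edge through a fifth vertex. So
some edge $c$ is disjoint from two other edges $a,b$. Put
$\alpha=\alpha_a+\alpha_b+2\alpha_c$. For the form given by the Cartan matrix,
$(\alpha,\alpha)\leq-4$. In multidegree $\alpha$ the free Lie algebra has
dimension $3$, and the relations (\ref{eq:serre}) remove at most
$(\ad x_c)^2[x_a,x_b]$. So $\dim\n(\Gamma)_\alpha\geq2$.

For a positive root $\alpha$ with $(\alpha,\alpha)<0$, the algebra
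$\bigoplus_{j\geq1}\n(\Gamma)_{j\alpha}$ is free \cite[\S11.12]{Kac}. So two
independent elements of $\n(\Gamma)_\alpha$ generate a free Lie algebra. By
Theorem \ref{thm:pbw}, so do their lifts to $\cL(\Gamma)$. For the last
assertion, note that $\mathfrak k\otimes R$ and $\widehat L_n$ each satisfy a
nontrivial polynomial identity.
\end{proof}

\section{Suggestions for further research}

We close with some questions that we have not settled.

\begin{problem}\rm
Each relation (R4) involves at most seven vertices. Decide whether
$\widehat L_n$ is the quotient of $\boxtimes_n$ by relations that each involve
at most five vertices.
\end{problem}

\begin{problem}\rm
Determine the graphs $\Gamma$ for which an embedding
$\cL(\Gamma)\to\g(\Gamma)$ as in Lemma \ref{lem:lead} exists.
\end{problem}

\begin{problem}\rm
Classify the finite-dimensional irreducible $\boxtimes_n$-modules for $n\geq5$.
\end{problem}

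\begin{thebibliography}{99}

\bibitem{BT} G. Benkart and P. Terwilliger.
The universal central extension of the three-point $\fsl$ loop algebra.
{\it Proc. Amer. Math. Soc.} {\bf 135} (2007), 1659--1668.

\bibitem{Ber} S. Berman.
On generators and relations for certain involutory subalgebras of Kac-Moody
Lie algebras. {\it Comm. Algebra} {\bf 17} (1989), 3165--3185.

\bibitem{BG} A. Braverman and D. Gaitsgory.
Poincar\'e-Birkhoff-Witt theorem for quadratic algebras of Koszul type.
{\it J. Algebra} {\bf 181} (1996), 315--328.

\bibitem{Bri} E. Brieskorn.
Sur les groupes de tresses (d'apr\`es V. I. Arnol'd).
{\it S\'eminaire Bourbaki 1971/72}, Lecture Notes in Math. {\bf 317},
Springer, 1973.

\bibitem{CS} T. Cassidy and B. Shelton.
PBW-deformation theory and regular central extensions.
{\it J. Reine Angew. Math.} {\bf 610} (2007), 1--12; arXiv:math/0603375.

\bibitem{Eld} A. Elduque.
The $S_4$-action on the Tetrahedron algebra. arXiv:math/0604218.

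\bibitem{GK} O. Gabber and V. Kac.
On defining relations of certain infinite-dimensional Lie algebras.
{\it Bull. Amer. Math. Soc.} {\bf 5} (1981), 185--189.

\bibitem{GL} H. Garland and J. Lepowsky.
Lie algebra homology and the Macdonald-Kac formulas.
{\it Invent. Math.} {\bf 34} (1976), 37--76.

\bibitem{Har} B. Hartwig.
The Tetrahedron algebra and its finite-dimensional irreducible modules.
arXiv:math/0606197.

\bibitem{HT} B. Hartwig and P. Terwilliger.
The Tetrahedron algebra, the Onsager algebra, and the $\fsl$ loop algebra.
{\it J. Algebra} {\bf 308} (2007), 840--863; arXiv:math-ph/0511004.

\bibitem{Kac} V. Kac.
{\it Infinite dimensional Lie algebras}, third edition.
Cambridge University Press, 1990.

\bibitem{Kas} C. Kassel.
K\"ahler differentials and coverings of complex simple Lie algebras extended
over a commutative algebra.
{\it J. Pure Appl. Algebra} {\bf 34} (1984), 265--275.

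\bibitem{Lee1} J.-H. Lee.
The standard generators of the tetrahedron algebra and their look-alikes.
arXiv:2405.05504.

\bibitem{Lee2} J.-H. Lee.
Some attractive bases for the Onsager Lie algebra. arXiv:2611.28581.

\bibitem{Sto} J. Stokman.
Generalized Onsager algebras. arXiv:1810.07408.

\bibitem{Tits} J. Tits.
Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan.
{\it Indag. Math.} {\bf 24} (1962), 530--535.

\bibitem{Zh} Z. Zhang.
Finite presentability of universal central extensions of
$\mathfrak{sl}_n$, II. arXiv:2004.05293.

\end{thebibliography}

\end{document}
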